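\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\Y{{\mathcal Y}}
\newcommand\E{{\mathcal E}}
\newcommand\one{{\mathbf 1}}
\newcommand\ii{{\mathrm i}}
\newcommand\PSF{\operatorname{PSF}}
\newcommand\osc{\operatorname{osc}}
\newcommand\dist{\operatorname{dist}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Exact sparse range for rough multilinear operators]{The Exact Range of Sparse Bounds for Rough Multilinear Singular Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all exponents for which the $m$-linear singular integrals on $\R^d$ with kernel $\Omega(\vec y/|\vec y|)|\vec y|^{-md}$, where $\Omega\in L^q(S^{md-1})$ has mean zero, are dominated by sparse forms. The maximal truncations have the same range. For $q=\infty$ the condition is that at most one exponent equals $1$, and for $d\ge2$ we also find the order of growth of the best constant. For $1<q<\infty$ the range is a closed polytope, whose interior was found by Cao, Du and Yabuta. Weighted weak-type endpoint estimates follow, and these answer a question of Honz\'{\i}k in every dimension. The main step is an $L^2$ estimate based on the radial regularity of the correlation of two almost homogeneous functions.
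\end{abstract}
\maketitle

\section{Introduction}

Let $m,d\ge1$ with $md\ge2$, and let $\Omega$ be an integrable function on $S^{md-1}$ with mean zero. Write $\vec y=(y_1,\dots,y_m)\in\R^{md}$ and $K(\vec y)=\Omega(\vec y/|\vec y|)|\vec y|^{-md}$. We study the rough singular integral and its maximal truncation,
\begin{align*}
T_\Omega(f_1,\dots,f_m)(x)&=\text{p.v.}\int K(\vec y)\prod_{j=1}^mf_j(x-y_j)\,d\vec y,\\
T^*_\Omega(f_1,\dots,f_m)(x)&=\sup_{\epsilon>0}\Big|\int_{|\vec y|>\epsilon}K(\vec y)\prod_{j=1}^mf_j(x-y_j)\,d\vec y\Big|.
\end{align*}
For $m=1$ the $L^p$ theory is due to Calder\'on and Zygmund \cite{CZ}. The weak $(1,1)$ bound for $T_\Omega$ was obtained by Christ and Rubio de Francia \cite{CR} and Hofmann \cite{Hof} in the plane, and by Seeger \cite{See} in general. Lai \cite{Lai} proved it for $T_\Omega^*$. For $m\ge2$, the theory begun by Coifman and Meyer \cite{CM} and by Grafakos, He and Honz\'{\i}k \cite{GHH} led to the optimal open range of Lebesgue space bounds, proved by Dosidis and Slav\'{\i}kov\'a \cite{DS} for $T_\Omega$ and by Park \cite{Park} for $T^*_\Omega$.

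Sparse bounds refine these estimates. Fix $\eta=\frac12 3^{-d}$. A family $\mathcal S$ of cubes is \emph{sparse} if there are disjoint sets $E_R\subset R$, $R\in\mathcal S$, with $|E_R|\ge\eta|R|$. For $\vec p=(p_0,\dots,p_m)\in[1,\infty]^{m+1}$ put
\[
\PSF^{\vec p}(f_0,\dots,f_m)=\sup_{\mathcal S\text{ sparse}}\sum_{R\in\mathcal S}|R|\prod_{j=0}^m(f_j)_{p_j,R},\qquad (f)_{p,R}=|R|^{-1/p}\|f\one_R\|_p .
\]
Let $C_q(\vec p)$ be the least constant such that
\[
|\langle T_\Omega(f_1,\dots,f_m),f_0\rangle|\le C_q(\vec p)\,\|\Omega\|_q\PSF^{\vec p}(f_0,\dots,f_m)
\]
for all mean zero $\Omega\in L^q(S^{md-1})$ and all $f_j\in C_c^\infty$. Define $C_q^*(\vec p)$ in the same way with $\int|f_0|\,T_\Omega^*(f_1,\dots,f_m)$ on the left, for bounded $f_j$ of compact support. Clearly $C_q\le C_q^*$.

For $m=1$, Conde-Alonso, Culiuc, Di Plinio and Ou \cite{CCDO} proved the $(1,p)$ bound for $\Omega\in L^\infty$ and $p>1$. They also proved the $(1,q')$ bound for $\Omega$ in the Orlicz--Lorentz space $L^{q,1}\log L$, which is smaller than $L^q$. For maximal truncations see \cite{DHL,Wu}. For $m=2$, Barron \cite{Bar} proved that $C_\infty(p,p,p)<\infty$ for all $p>1$. Unbounded $\Omega$ were then treated in \cite{GWX,DX}. The best result so far is due to Cao, Du and Yabuta \cite{CDY}. They prove $C_q(\vec p)<\infty$ when $1<p_j<\infty$ and the inequalities \eqref{range} below are strict, show that the non-strict inequalities are necessary, and leave the boundary undecided.

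On the boundary, Honz\'{\i}k \cite{Hon} showed that for bounded $\Omega$ the weak-type estimate can fail when two inputs are in $L^1$, and asked whether it holds when only one is. Cen \cite{Cen} gave a positive answer for $d=1$, also for $T^*_\Omega$, and left $d\ge2$ open.

Our main result decides every case.

\begin{thm}\label{main}
Let $1<q\le\infty$ and $\vec p\in[1,\infty]^{m+1}$. Each of the statements $C_q(\vec p)<\infty$ and $C^*_q(\vec p)<\infty$ is equivalent to the following condition.
\begin{enumerate}
\item[(i)] If $q=\infty$: at most one of $p_0,\dots,p_m$ equals $1$.
\item[(ii)] If $q<\infty$: the inequality
\begin{equation}\label{range}
\sum_{j\in J}\frac1{p_j'}\ge\frac{|J|-1}{q}
\end{equation}
holds for all $J\subseteq\{0,\dots,m\}$ when $d\ge2$, and for all $J\subsetneq\{0,\dots,m\}$ when $d=1$.
\end{enumerate}
\end{thm}

When $C_q(\vec p)=\infty$, the uniform boundedness principle provides a single $\Omega\in L^q$ for which the sparse bound fails. For bounded $\Omega$ we can also describe how the constant blows up. Let $p_{(1)}\le p_{(2)}\le\cdots$ be the exponents in increasing order.

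\begin{thm}\label{sharp}
Suppose $1<p_{(2)}\le3/2$. With constants depending only on $m$ and $d$,
\begin{alignat*}{2}
p_{(2)}'&\lesssim C_\infty(\vec p)\le C_\infty^*(\vec p)\lesssim p_{(2)}'&\qquad&(d\ge2),\\
p_{(3)}'&\lesssim C_\infty(\vec p)\le C_\infty^*(\vec p)\lesssim p_{(2)}'&&(d=1).
\end{alignat*}
\end{thm}

Thus, in every dimension, the best constant in Barron's theorem has order $p'$ as $p\to1$, and one of his three exponents can be lowered to $1$ at no cost. For $d=1$ we do not determine the order of growth when $p_{(3)}'$ is much smaller than $p'_{(2)}$.

Exponents on the boundary give weak-type endpoint estimates. Below $RH_r$ is the reverse H\"older class, and $RH_1$ imposes no condition.

\begin{cor}\label{weak}
Let $1<q\le\infty$, $p_1,\dots,p_m\in[1,\infty]$ and $\frac1p=\sum_{j=1}^m\frac1{p_j}\ge1$. If $q<\infty$, assume \eqref{range} for all $J\subseteq\{1,\dots,m\}$. If $q=\infty$, assume that at most one $p_j$ equals $1$. Then for $w\in A_1\cap RH_{q'}$, mean zero $\Omega$, and bounded $f_j$ of compact support,
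\[
\|T_\Omega^*(f_1,\dots,f_m)\|_{L^{p,\infty}(w)}\le C_{w,q,p_1,\dots,p_m}\|\Omega\|_q\prod_{j=1}^m\|f_j\|_{L^{p_j}(w)} .
\]
For $w=1$ the assumptions on the exponents are necessary.
\end{cor}

\noindent\textbf{Sample Applications.} The case $q=\infty$, $w=1$ of Corollary \ref{weak} answers Honz\'{\i}k's question for all $m$ and $d$. For $m=2$ and $\Omega\in L^q$ we obtain the critical estimate $L^1\times L^{q'}\to L^{p,\infty}$, where $\frac1p=2-\frac1q$. For $m=1$, Theorem \ref{main} shows that the $(1,q')$ bound of \cite{CCDO} requires only $\Omega\in L^q$, and that the $(1,1)$ bound can fail for bounded $\Omega$.

\subsection{Structure of Paper}
Section 2 reduces sparse domination to a local estimate. This reduction is a variant of those in \cite{CCDO,Bar,DHL}, and its proof is postponed to Section 6. Section 3 contains the main new estimate. A Mellin transform in all but one of the variables resolves the kernel into functions that are almost homogeneous of some imaginary degree. That degree cancels from the correlation of two dilates of such a function, so the correlation is Lipschitz along rays. This gives almost orthogonality with only the $L^2$ norm of $\Omega$, which is what lets us reach the boundary. Section 4 deduces the upper bounds by interpolation, and Section 5 proves Corollary \ref{weak}. The lower bounds are in the Appendix.

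Several ingredients come from earlier work. Estimating the bad part in $L^2$, one separation of scales at a time, goes back to \cite{CR,Hof,See}. Cen \cite{Cen} uses a Fourier expansion in a logarithmic variable on the line. The use of the Rademacher--Menshov argument for maximal truncations follows Krause and Lacey \cite{KL} and Lai \cite{Lai}. The larger range for $d=1$ was discovered in \cite{CDY}, and the examples in the Appendix are adapted from \cite{CDY,Hon}.

\subsection{Notation and Definitions}
The sphere carries its normalized measure. A dyadic cube $L$ has side $\ell(L)=2^{s_L}$. We write $M_pf(x)=\sup_{R\ni x}(f)_{p,R}$, $\osc_LF=\sup_{a,a'\in L}|F(a)-F(a')|$, and $h_r=r^{-d}h(\cdot/r)$ for $h$ on $\R^d$ and $r>0$. The Euler operator $x\cdot\nabla$ on any Euclidean space is denoted by $\E$ and acts on distributions. Constants in $\lesssim$ depend only on $m$ and $d$ unless otherwise indicated.

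\section{An Abstract Sparse Theorem}

\subsection{Truncations}
Fix $0\le\beta\in C_c^\infty((\frac18,\frac12))$ with $\sum_{s\in\Z}\beta(2^{-s}t)=1$ for $t>0$. Let $T_s=T_{s,\Omega}$ be the operator with kernel $\beta(2^{-s}|\vec y|)K(\vec y)$. For a finite interval $I\subset\Z$ put
\[
T^I(f_1,\dots,f_m)=\sup_{t\in\Z}\Big|\sum_{s\in I,\,s>t}T_s(f_1,\dots,f_m)\Big| .
\]
We quote one fact about rough operators. If $q>1$ and $\Omega$ has mean zero, then
\begin{equation}\label{park}
\|T_\Omega^*(f_1,\dots,f_m)\|_2\le c_q\|\Omega\|_q\prod_{j=1}^m\|f_j\|_{2m}.
\end{equation}
This is due to \cite{CZ} for $m=1$ and to \cite{Park} for $m\ge2$; see also \cite[Theorem 1.1]{Cen}. We may take $c_q=c_2$ for $q\ge2$. Smooth truncations are integrals of sharp ones, so $T^I\lesssim T_\Omega^*$, and \eqref{park} holds for $T^I$ uniformly in $I$.

Conversely, let $T_\Omega^\natural=\sup_I|\sum_{s\in I}T_s|$, which is at most $2\liminf_nT^{[-n,n]}$. A sharp truncation cuts at most two of the $T_s$. Writing $|\Omega|=\Omega'+\|\Omega\|_1$, where $\Omega'$ has mean zero, we get
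\[
T_\Omega^*(f_1,\dots,f_m)\lesssim T^\natural_\Omega(f_1,\dots,f_m)+T^\natural_{\Omega'}(|f_1|,\dots,|f_m|)+\|\Omega\|_1\sup_{R\ni x}\prod_{j=1}^m(f_j)_{1,R}.
\]
The last maximal function has a $(1,\dots,1)$ sparse bound \cite{DLP}. To estimate $C_q^*(\vec p)$ it therefore suffices to prove sparse bounds for $T^I$ that are uniform in $I$.

\subsection{The Abstract Theorem}
A \emph{stopping pair} $(Q,U)$ consists of a dyadic cube $Q$ and an open set $U$ with $|U|\le|Q|/2$. Measure distances to $U^c$ in the $\ell^\infty$ metric, and let $\mathcal P$ be the family of maximal dyadic cubes $L$ with $\dist(L,U^c)\ge4\ell(L)$. These cubes partition $U$, and
\begin{equation}\label{whit}
4\ell(L)\le\dist(x,U^c)\le10\ell(L)\qquad(x\in L\in\mathcal P).
\end{equation}
Each is smaller than $Q$, so it is either contained in or disjoint from $Q$, and likewise for $3Q$. Put $s(x)=s_L$ for $x\in L\in\mathcal P$, and $s(x)=-\infty$ off $U$.

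For bounded $f$ supported in $3Q$, let $\|f\|_{\Y_p}$ be the supremum of $(f)_{p,R}$ over all cubes $R$ that meet $U^c$. This norm increases with $p$, it bounds $|f|$ a.e.\ off $U$, and $\|f\|_{\Y_\infty}=\|f\|_\infty$. Since $3Q$ meets $U^c$, and by \eqref{whit}, we have
\begin{equation}\label{Y}
\|f\|_p\lesssim|Q|^{1/p}\|f\|_{\Y_p},\qquad \|f(a+r\,\cdot)\|_{L^p(B(0,2))}\lesssim\|f\|_{\Y_p}
\end{equation}
whenever $a\in L\in\mathcal P$ and $r\ge\ell(L)$. For $\vec f=(f_0,\dots,f_m)$ define
\[
\Lambda_U(\vec f)=\int|f_0(x)|\sup_{t\ge s(x)}\Big|\sum_{s\in I,\,s>t}T_s(f_1,\dots,f_m)(x)\Big|\,dx .
\]

\begin{thm}\label{abs}
Let $\vec p\in[1,\infty)^{m+1}$. Suppose that
\begin{equation}\label{local}
\Lambda_U(\vec f)\le A|Q|\prod_{j=0}^m\|f_j\|_{\Y_{p_j}}
\end{equation}
for all finite intervals $I$, all stopping pairs, and all bounded $f_j$ supported in $3Q$. Then $\int|f_0|\,T^I(f_1,\dots,f_m)\lesssim A\PSF^{\vec p}(\vec f)$ for all $I$ and all bounded $f_j$ of compact support.
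\end{thm}

\section{Cancellation Estimates}

In this section $\Omega$ need not have mean zero. Fix a stopping pair, bounded functions $f_j$ supported in $3Q$, and a measurable $\tau:\R^d\to\Z\cup\{-\infty\}$. Put $f_0^s=f_0\one_{\{\tau<s\}}$, and $f_j^s=f_j$ for $j\ge1$.

\subsection{Single-Scale Estimates}
Write $y_j=x_0-x_j$, so that $K$ is a translation invariant function of $(x_0,\dots,x_m)$. For $0\le i\le m$, let $H_i(z)$ be the function $\beta(|\vec y|)K(\vec y)$ expressed in the variables $z_j=x_j-x_i$, $j\ne i$. This is a linear change of variables of determinant $\pm1$. On the support of $H_i$ all $|z_j|<1$. Since $K$ is homogeneous,
\begin{equation}\label{H}
\|H_i\|_q+\|\E H_i\|_q\lesssim\|\Omega\|_q\qquad(1\le q\le\infty).
\end{equation}
Define the continuous functions
\[
F_s^i(a)=\int H_i(z)\prod_{j\ne i}f_j^s(a+2^sz_j)\,dz .
\]
Then $F_s^0=T_s(f_1,\dots,f_m)$, and $\int f_0^s\,T_s(f_1,\dots,f_m)=\int f_i^sF^i_s$ for each $i$. The quantity we must control is
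\[
O_l^i=\sum_{L\in\mathcal P}|L|\osc_LF^i_{s_L+l},\qquad l\ge0 .
\]
H\"older's inequality and \eqref{Y} give
\begin{equation}\label{size}
O_l^i\lesssim\|\Omega\|_q|Q|\prod_{j\ne i}\|f_j\|_{\Y_{q'}}\qquad(1\le q\le\infty).
\end{equation}
For $q=2$ there is an exponential gain.

\begin{prop}\label{key}
For all $i$ and $l\ge0$, uniformly in $\tau$,
\[
O_l^i\lesssim2^{-l/200}\|\Omega\|_2|Q|\prod_{j\ne i}\|f_j\|_{\Y_2}.
\]
\end{prop}

By \eqref{size} we may assume that $l$ exceeds a large dimensional constant. Put $\kappa=2^{-l/8}$ and $\rho=\kappa^4$. Fix an even function $0\le\varphi\in C_c^\infty(B(0,1))$ on $\R^d$ with integral $1$.

\subsection{Almost Homogeneous Functions}

\begin{lemma}\label{orth}
Let $u\in L^2(\R^d)$ be supported in the closed unit ball, and suppose that $\|u\|_2+\|(\E+\ii\lambda)u\|_2\le1$ for some $\lambda\in\R$. Put $\psi=u-\varphi_\rho*u$. Let $\mathcal F$ be a finite family of disjoint dyadic cubes. For $L\in\mathcal F$ let $a_L\in L$, $|c_L|\le1$, $r_L=2^l\ell(L)$ and $\psi_L=\psi_{r_L}(\cdot-a_L)$. Then, uniformly in $\lambda$,
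\begin{align}
\Big\|\sum_Lc_L|L|\psi_L\Big\|_2&\lesssim2^{-l/96}\Big(\sum_L|L|\Big)^{1/2},\label{orth1}\\
\Big\|\sup_t\Big|\sum_{s_L>t}c_L|L|\psi_L\Big|\Big\|_2&\lesssim2^{-l/100}\Big(\sum_L|L|\Big)^{1/2}.\label{orth2}
\end{align}
\end{lemma}

\begin{proof}
For compactly supported distributions on $\R^d$,
\begin{equation}\label{leib}
\E(g*h)=(\E g)*h+g*(\E h)+d\,(g*h) .
\end{equation}
As $\|\E\varphi_\rho\|_1\lesssim1$, it follows that $v=(\E+\ii\lambda)\psi$ has $\|v\|_2\lesssim1$. The function $G=|\psi|+|v|$ is supported in $B(0,2)$, and $\|G\|_2\lesssim1$.

Expanding the square, we see that \eqref{orth1} follows if, for every $L$,
\begin{equation}\label{row}
\sum_{L':\,s_{L'}\le s_L}|L'|\,|\langle\psi_L,\psi_{L'}\rangle|\lesssim\kappa^{1/6}.
\end{equation}
The left side is unchanged by translating and dilating all the cubes, so assume $a_L=0$ and $r_L=1$. Consider a nonzero term, put $a=a_{L'}$ and $r=r_{L'}\le1$, and let $x$ be any point of $L'$. Then $|a|\le4$ and $|x-a|\le\sqrt d\,\kappa^8r$. In particular $|x|\le5$. If $h$ is supported in $B(0,3)$ and $|a'-a|\le r$, the Cauchy--Schwarz inequality gives
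\begin{equation}\label{cs}
|\langle g,h_r(\cdot-a')\rangle|\lesssim\|h\|_2\,M_2g(x).
\end{equation}
Let $\Gamma(a')=\langle\psi,\psi_r(\cdot-a')\rangle$. We claim that
\begin{equation}\label{claim}
|\Gamma(a)|\lesssim\Theta(x)M_2G(x),\qquad\Theta(x)=\kappa^{1/2}+\one_{\{|x|\le2\kappa^{1/2}\}}+\mu(x)^{1/2},
\end{equation}
where
\[
\mu(x)=\int_{|x\cdot\xi|\le2\kappa|x||\xi|}|\hat u(\xi)|^2\,d\xi .
\]
If $|a|<\kappa^{1/2}$, this is immediate from \eqref{cs}. So let $|a|\ge\kappa^{1/2}$ and $e=a/|a|$.

The function $\Gamma$ is the convolution of $\psi$ with $\overline{\psi_r(-\,\cdot)}$. When we apply \eqref{leib}, the first factor produces $-\ii\lambda\Gamma$ and the second produces $+\ii\lambda\Gamma$. These terms cancel, leaving
\[
\E\Gamma(a')=\langle v,\psi_r(\cdot-a')\rangle+\langle\psi,v_r(\cdot-a')\rangle+d\,\Gamma(a').
\]
The right side is continuous, so $\frac{d}{dt}\Gamma(te)=t^{-1}\E\Gamma(te)$ for $t>0$. By \eqref{cs},
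\[
|\Gamma(a+tre)-\Gamma(a)|\lesssim\frac{\kappa r}{|a|}M_2G(x)\le\kappa^{1/2}M_2G(x)\qquad(0\le t\le\kappa).
\]
The average of $\Gamma(a+tre)$ over $0\le t\le\kappa$ equals $\langle\psi,h_r(\cdot-a)\rangle$, where $h=\kappa^{-1}\int_0^\kappa\psi(\cdot-te)\,dt$. Using \eqref{cs} again,
\[
|\Gamma(a)|\lesssim(\kappa^{1/2}+\|h\|_2)M_2G(x).
\]
Now
\[
|\hat h(\xi)|\lesssim|\hat u(\xi)|\,\min(1,\kappa^4|\xi|)\,\min\big(1,(\kappa|e\cdot\xi|)^{-1}\big).
\]
The first minimum is at most $\kappa$ when $|\xi|\le\kappa^{-3}$. The second is at most $\kappa$ when $|\xi|>\kappa^{-3}$ and $|e\cdot\xi|>\kappa|\xi|$. The remaining $\xi$ satisfy $|x\cdot\xi|\le2\kappa|x||\xi|$, because $|e-x/|x||\le2|x-a|/|a|\le\kappa$. Hence $\|h\|_2\lesssim\kappa+\mu(x)^{1/2}$, which proves \eqref{claim}.

We have $\mu\lesssim1$, and $\int_{B(0,5)}\mu\lesssim\kappa$ by Fubini's theorem. Therefore $\|\Theta\|_{L^3(B(0,5))}\lesssim\kappa^{1/6}$. Also $\|M_2G\|_{L^{3/2}(B(0,5))}\lesssim1$, since $M_2$ has weak type $(2,2)$. Integrate \eqref{claim} over $x\in L'$ and sum over the disjoint cubes $L'$. The left side of \eqref{row} is then at most a constant times $\int_{B(0,5)}\Theta\,M_2G\lesssim\kappa^{1/6}$. This proves \eqref{orth1}.

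For \eqref{orth2}, enclose $B(a_L,2r_L)$ in a cube $\tilde L$ of side $16r_L$ from one of the $3^d$ standard shifted dyadic grids. Splitting $\mathcal F$, we may assume that only one grid occurs. Let $n(L)$ be the number of $L'\in\mathcal F$ with $\tilde L'\supseteq\tilde L$. Among the cubes with $x\in\tilde L$, the number $n(L)$ is a strictly decreasing function of $s_L$. So each sum in \eqref{orth2}, evaluated at $x$, equals a sum over $\{n(L)\le n\}$ for some $n$. Since the $L$ are disjoint, Chebyshev's inequality gives
\[
\sum_{n(L)\ge2^k}|L|\le\Big|\Big\{\sum_{L'}\one_{\tilde L'}\ge2^k\Big\}\Big|\lesssim2^{ld-k}\sum_L|L| .
\]
An initial segment of $[2^k,2^{k+1})\cap\Z$ is a union of dyadic blocks, with at most one of each of $k+1$ possible lengths. For each length, bound the supremum over blocks by the square sum over blocks, and apply \eqref{orth1} to the cubes whose $n(L)$ lies in a given block. The left side of \eqref{orth2} is thus at most a constant times
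\[
2^{-l/96}\sum_{k\ge0}(k+1)\min(1,2^{(ld-k)/2})\Big(\sum_L|L|\Big)^{1/2}\lesssim l^22^{-l/96}\Big(\sum_L|L|\Big)^{1/2}.\qedhere
\]
\end{proof}

The next lemma writes a multilinear kernel in terms of such functions.

\begin{lemma}\label{mellin}
Let $D\ge0$, and let $H\in L^2(\R^d\times\R^D)$ satisfy $\E H\in L^2$ and $H(y,\cdot)=0$ for $|y|>1$. There are a measure space $(X,\nu)$, real numbers $\lambda_\omega$, and functions $u_\omega\in L^2(\R^d)$ supported in the closed unit ball, $\omega\in X$, such that
\[
\Big\|\int H(y,\cdot)h(y)\,dy\Big\|_{L^2(\R^D)}^2=\int_X\Big|\int u_\omega h\Big|^2d\nu(\omega)\qquad(h\in L^2_{\rm loc}),
\]
and such that $A_\omega=\|u_\omega\|_2+\|(\E+\ii\lambda_\omega)u_\omega\|_2$ satisfies
\[
\int_XA_\omega^2\,d\nu\lesssim_D\|H\|_2^2+\|\E H\|_2^2 .
\]
\end{lemma}

\begin{proof}
If $D=0$, take $X$ to be a point, $u=H$ and $\lambda=0$. Otherwise put $\widetilde H(y,\sigma,\theta)=e^{\sigma D/2}H(y,e^\sigma\theta)$ for $\sigma\in\R$ and $\theta\in S^{D-1}$. Take the Fourier transform in $\sigma$, with dual variable $\lambda$, and expand in an orthonormal basis $(Y_n)$ of $L^2(S^{D-1})$. Call the coefficients $u_{\lambda,n}(y)$, and let $\omega=(\lambda,n)$. With the natural normalization this operation is unitary in the second variable, which gives the first identity. Moreover
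\[
\widetilde{\E H}=(\E_y+\partial_\sigma-D/2)\widetilde H .
\]
So for almost every $\omega$, the function $(\E+\ii\lambda)u_\omega$ is the corresponding coefficient of $\E H+\frac D2H$. Plancherel's theorem finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
It is enough to treat finite subfamilies of $\mathcal P$. Normalize $\|\Omega\|_2=\|f_j\|_{\Y_2}=1$ for $j\ne i$. Let $S_j$ be convolution with $\varphi_\rho$ in the variable $z_j$. With all indices different from $i$, write
\begin{equation}\label{tele}
H_i=\Big(\prod_jS_j\Big)H_i+\sum_j\Big(\prod_{k<j}S_k\Big)(1-S_j)H_i .
\end{equation}
Every term is supported where all $|z_j|<2$.

The gradient of the first term has $L^2$ norm $O(\rho^{-1})$. Moving $a$ within $L$, at scale $s=s_L+l$, amounts to translating the kernel by $O(2^{-l})$. By \eqref{Y}, the first term contributes $O(2^{-l}\rho^{-1}|Q|)=O(2^{-l/2}|Q|)$ to $O^i_l$.

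For the $j$th term of the sum, we bound the oscillation by twice the supremum. Fix arbitrary points $a_L\in L$, and regard $H_i$ as a function of $y=z_j\in\R^d$ and of the remaining $D=(m-1)d$ variables. The operators $S_k$, $k\ne j$, are contractions of $L^2(\R^D)$. By Cauchy--Schwarz and \eqref{Y}, the contribution of this term to $F^i_{s_L+l}(a_L)$ is at most a constant times
\[
\Phi_L=\Big\|\int\big((1-S_j)H_i\big)(y,\cdot)\,f_j^{s_L+l}(a_L+r_Ly)\,dy\Big\|_{L^2(\R^D)} .
\]
Apply Lemma \ref{mellin} to $H_i$. By \eqref{H}, $\int A_\omega^2\,d\nu\lesssim1$. Form $\psi_{\omega,L}$ from $u_\omega$ as in Lemma \ref{orth}. Since $\varphi$ is even,
\[
\Phi_L^2=\int_X|\gamma_{\omega,L}|^2\,d\nu(\omega),\qquad\gamma_{\omega,L}=\int\psi_{\omega,L}\,f_j^{s_L+l}.
\]
By \eqref{Y}, $|\gamma_{\omega,L}|\lesssim A_\omega$. Choose $|c_L|=1$ so that $c_L\gamma_{\omega,L}\ge0$. Then \eqref{orth2} and \eqref{Y} give
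\[
\sum_L|L||\gamma_{\omega,L}|\le\int|f_j|\sup_t\Big|\sum_{s_L>t}c_L|L|\psi_{\omega,L}\Big|\lesssim2^{-l/100}A_\omega|Q| .
\]
Multiply these two bounds and integrate in $\omega$ to get $\sum_L|L|\Phi_L^2\lesssim2^{-l/100}|Q|$. Hence $\sum_L|L|\Phi_L\lesssim2^{-l/200}|Q|$. The points $a_L$ were arbitrary, so the proposition follows. \qed

\section{Rough Multilinear Singular Integrals}

\subsection{Interpolation Lemmas}

\begin{lemma}\label{interp}
Let $B$ be a multilinear form on bounded functions. Give each argument either the norms $\Y_p$, or the norms of $L^p(E)$ for a fixed $E\subset S^{md-1}$. If $B$ has norm at most $A_0$ for one tuple of exponents $(p_j^0)$ and at most $A_1$ for another tuple $(p^1_j)$, then it has norm at most $A_0^{1-\theta}A_1^\theta$ for $\frac1{p_j}=\frac{1-\theta}{p_j^0}+\frac\theta{p_j^1}$, $0<\theta<1$.
\end{lemma}

\begin{proof}
By uniform approximation we may take simple functions $h_j$ of norm $1$. Put
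\[
h_{j,\zeta}=\operatorname{sgn}(h_j)\,|h_j|^{p_j((1-\zeta)/p_j^0+\zeta/p_j^1)},
\]
or $h_{j,\zeta}=h_j$ if $p_j=\infty$. Each of our norms is a supremum of $L^p$ norms over a family of measures that does not depend on $p$. So $h_{j,\zeta}$ has norm at most $1$ with exponent $p_j^0$ when $\operatorname{Re}\zeta=0$, and with exponent $p_j^1$ when $\operatorname{Re}\zeta=1$. Now apply the three lines theorem.
\end{proof}

The lemma extends to suprema of absolute values of multilinear forms. In particular it applies to $\Lambda_U$ as a function of $\vec f$, and to $O_l^i$ as a function of $\Omega$ and the $f_j$. Unbounded $\Omega$ are reached by truncation.

When $d=1$, say that $\Omega$ \emph{separates} $i$ and $k$ if $K$ is supported where $|x_i-x_k|\ge m^{-3/2}|\vec y|$.

\begin{lemma}\label{sum}
Let $1<q<\infty$. Uniformly in $\tau$,
\begin{equation}\label{sum1}
\sum_{l\ge0}O_l^i\lesssim\max(q,q')\,\|\Omega\|_q|Q|\prod_{j\ne i}\|f_j\|_{\Y_{q'}} .
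\end{equation}
If $d=1$ and $\Omega$ separates $i$ and $k$, then $\|f_k\|_{\Y_{q'}}$ may be replaced by $\|f_k\|_{\Y_{(4q)'}}$.
\end{lemma}

\begin{proof}
Interpolate Proposition \ref{key} with the case $L^\infty$ of \eqref{size} if $q>2$, and with the case $L^1$ if $q<2$. This gives a factor $2^{-\theta l/200}$ with $\theta=2/\max(q,q')$, and \eqref{sum1} follows.

If $\Omega$ separates $i$ and $k$, then $|z_k|\approx1$ on the support of $H_i$. By homogeneity, the $L^t$ norm of $H_i$ on each hyperplane $z_k=\text{const}$ is $O(\|\Omega\|_t)$. H\"older's inequality on these hyperplanes gives
\[
O_l^i\lesssim\|\Omega\|_t|Q|\,\|f_k\|_{\Y_1}\prod_{j\ne i,k}\|f_j\|_{\Y_{t'}}\qquad(1\le t\le\infty).
\]
Take $\theta=1/(2\max(q,q'))$, define $t\in[1,\infty]$ by $\frac1q=\frac{1-\theta}t+\frac\theta2$, and interpolate with Proposition \ref{key}. The resulting exponent $p_k$ of $f_k$ satisfies $1/p_k'=\theta/2\le1/(4q)$, and the other functions have exponent $q'$. Sum in $l$ as before.
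\end{proof}

\subsection{The Sparse Bound}
Now let $\Omega$ have mean zero. We may assume $f_0\ge0$. Let $g_i$ equal $f_i$ off $U$, and equal the mean of $f_i$ on each $L\in\mathcal P$. Then $g_i$ is supported in $3Q$. The functions $b_L=(f_i-g_i)\one_L$ have integral zero, and
\[
\|g_i\|_\infty\lesssim\|f_i\|_{\Y_1},\qquad\|b_L\|_1\lesssim|L|\,\|f_i\|_{\Y_1}.
\]

\begin{lemma}\label{replace}
For every $i$,
\[
\Lambda_U(\vec f)\le\Lambda_U(f_0,\dots,g_i,\dots,f_m)+C\|f_i\|_{\Y_1}\sum_{l\ge0}O_l^i,
\]
where $O_l^i$ is formed with a suitable $\tau$, and with $f_0$ multiplied by a suitable unimodular function.
\end{lemma}

\begin{proof}
Let $i=0$, and let $W(x)$ be the supremum in the definition of $\Lambda_U$. Then $\osc_LW\le\sum_{l\ge1}\osc_LF^0_{s_L+l}$ and $|\int b_LW|\le\|b_L\|_1\osc_LW$. Sum over $L$.

Let $i\ge1$. By sublinearity we must estimate $\Lambda_U$ with $\sum_Lb_L$ in place of $f_i$. Choose $\tau(x)\ge s(x)$ attaining the supremum, and absorb the sign into $f_0$. The quantity to be estimated becomes
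\[
\sum_L\sum_{s\in I}\int b_LF_s^i .
\]
If $\tau(x_0)<s$, then $\dist(x_0,U^c)\le5\cdot2^s$ by \eqref{whit}. A point $x_i$ within $2^s$ of $x_0$ then has $\dist(x_i,U^c)\le6\cdot2^s$, so it lies in no $L\in\mathcal P$ with $s_L>s$. Thus only terms with $s\ge s_L$ occur, and each is at most $\|b_L\|_1\osc_LF^i_s$ in absolute value.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{main} and \ref{sharp}]
\emph{Step 1: the vertices.} Let $1<q<\infty$ and fix $i$. Use Lemma \ref{replace} and \eqref{sum1} to replace $f_i$ by $g_i$. Since $g_i$ is bounded, all functions now have controlled $\Y_{q'}$ norms, and we may replace the others in the same way, one at a time. By \eqref{park}, the final term satisfies
\[
\Lambda_U(g_0,\dots,g_m)\lesssim c_q\|\Omega\|_q|Q|\prod_j\|g_j\|_\infty .
\]
Altogether,
\begin{equation}\label{vertex}
\Lambda_U(\vec f)\lesssim(c_q+q+q')\,\|\Omega\|_q|Q|\,\|f_i\|_{\Y_1}\prod_{j\ne i}\|f_j\|_{\Y_{q'}} .
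\end{equation}

\emph{Step 2: $q=\infty$.} Suppose $p_{(2)}>1$. Apply \eqref{vertex} with $q=\max(2,p'_{(2)})$ and with $i$ the index of the smallest exponent. Since $\PSF^{\vec p}$ increases with each exponent, Theorem \ref{abs} and Section 2.1 give $C_\infty^*(\vec p)\lesssim p'_{(2)}$.

\emph{Step 3: $q<\infty$ and $d\ge2$.} Put $\alpha_j=\max(0,1-q/p_j')$ and $\alpha(J)=\sum_{j\in J}\alpha_j$. Condition (ii) says that $\alpha(J)\le1$ for every set $J$ occurring there. Lowering the exponents, we may assume that $1/p_j'=(1-\alpha_j)/q$ for all $j$ and that $\sum_j\alpha_j=1$. Then $(1/p_j)_j$ is a convex combination, with coefficients $\alpha_i$, of the tuples in \eqref{vertex}. Lemma \ref{interp} gives \eqref{local}, and Theorem \ref{abs} applies.

\emph{Step 4: $q<\infty$ and $d=1$.} Here $m\ge2$. The largest gap between consecutive points among $x_0,\dots,x_m$ is at least $m^{-3/2}|\vec y|$. So we can partition the sphere into sets $E_J$, indexed by nonempty proper subsets $J$ of $\{0,\dots,m\}$, such that functions supported in $E_J$ separate every $i\in J$ from every $k\notin J$. Discard the null sets $E_J$, and let $\Omega_J$ be the restriction of $\Omega$ to $E_J$ minus its mean over $E_J$. The remainder $\Omega-\sum_J\Omega_J$ has mean zero and is bounded by $C\|\Omega\|_1$. By \eqref{range} for pairs, at most one exponent equals $1$, so Step 2 covers the remainder.

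Fix $J$. Summing the inequalities $\alpha(J')\le1$ over all $J'$ with $m$ elements gives $\sum_j\alpha_j\le(m+1)/m\le3/2$. Interchanging $J$ and $J^c$ if necessary, we have $\alpha(J)\le1$ and $\alpha(J^c)\le3/4$. Lower the exponents so that both are equalities and $1/p_j'=(1-\alpha_j)/q$ for all $j$. For $i\in J$ and $k\in J^c$, repeat Step 1 for $\Omega_J$. This time replace $f_i$ first, using the second part of Lemma \ref{sum}, and $f_k$ second. We obtain \eqref{local} with exponent $1$ for $f_i$, exponent $(4q)'$ for $f_k$, and exponent $q'$ for the other functions. The tuple $(1/p_j)_j$ is the convex combination of these tuples with coefficients $\frac43\alpha_i\alpha_k$. Lemma \ref{interp} and Theorem \ref{abs} complete the proof.
\end{proof}

\section{Weighted Estimates}

We prove Corollary \ref{weak}, allowing constants to depend on $w$ and the exponents. If $q<\infty$, put $p_0=q'$. If $q=\infty$, choose $p_0>1$ with $w\in RH_{p_0}$. Then $C_q^*(p_0,\dots,p_m)<\infty$ by Theorem \ref{main}. By Gehring's lemma, $w\in RH_r$ for some $r>p_0$. H\"older's inequality therefore gives $\theta>0$ such that, for all sets $E$ and cubes $R$,
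\begin{equation}\label{rh}
|R|\,(w\one_E)_{p_0,R}\lesssim w(R)\Big(\frac{w(E\cap R)}{w(R)}\Big)^\theta .
\end{equation}

Normalize $\|\Omega\|_q=\|f_j\|_{L^{p_j}(w)}=1$. Let $E$ be a bounded subset of $\{T^*_\Omega(f_1,\dots,f_m)>\lambda\}$ with $V=w(E)>0$. Since $w\in A_1$, the set
\[
G=\bigcup_{j=1}^m\{M_{p_j}f_j>CV^{-1/p_j}\}
\]
has $w(G)\le V/2$ if $C$ is large. The same weak-type bounds show that $\Phi=\prod_{j=1}^m\min(M_{p_j}f_j,CV^{-1/p_j})$ satisfies $\|\Phi\|_{L^t(w)}\lesssim V^{1/t-1/p}$ for every $t>1$.

By monotone convergence we may apply the sparse bound with $f_0=w\one_{E\setminus G}$. Only cubes $R$ meeting $G^c$ contribute, and for these $\prod_{j\ge1}(f_j)_{p_j,R}\le\inf_R\Phi$. Also $w(R)\lesssim w(E_R)$, because $w\in A_1$. Let $M^w$ be the maximal operator of the doubling measure $w\,dx$, and choose $t>1$ with $\theta t'>1$. By \eqref{rh},
\[
\lambda V\lesssim\int\Phi\,(M^w\one_E)^\theta\,w\lesssim V^{1/t-1/p}\,V^{1/t'}=V^{1-1/p}.
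\]
This is the required estimate. Necessity for $q=\infty$ is Honz\'{\i}k's theorem \cite[Theorem 1.1]{Hon}: if two of $p_1,\dots,p_m$ equal $1$, the weak-type bound fails for some bounded mean zero $\Omega$. Necessity for $q<\infty$ is shown in Section A.1. \qed

\section{Proof of Theorem \ref{abs}}

For a dyadic cube $Q$ put
\[
\Lambda^Q=\int_Q|f_0|\sup_t\Big|\sum_{s\in I,\ t<s\le s_Q}T_s(f_1,\dots,f_m)\Big| .
\]
This depends only on the functions $f_j\one_{3Q}$. Let
\[
U_Q=\bigcup_{j=0}^m\big\{M_{p_j}(f_j\one_{3Q})>C(f_j)_{p_j,3Q}\big\}.
\]
The set $U_Q$ is open. By the maximal theorem, $|U_Q|\le|Q|/2$ for a suitable $C=C(m,d)$. For the stopping pair $(Q,U_Q)$ we have $\|f_j\one_{3Q}\|_{\Y_{p_j}}\le C(f_j)_{p_j,3Q}$. On each $L\in\mathcal P$, split the sum over scales at $s_L$. Applying \eqref{local} to the interval $I\cap(-\infty,s_Q]$, we obtain
\[
\Lambda^Q\le C'A|Q|\prod_{j=0}^m(f_j)_{p_j,3Q}+\sum_{L\in\mathcal P,\ L\subset Q}\Lambda^L .
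\]
Cover the support of $f_0$ by finitely many disjoint dyadic cubes of side $2^{\max I}$, and iterate this inequality starting from them. The cubes shrink at each step and $\Lambda^L=0$ when $s_L<\min I$, so the process ends. For the cubes $Q$ that occur, the sets $Q\setminus U_Q$ are disjoint and have measure at least $\eta|3Q|$. The cubes $3Q$ therefore form a sparse family, and the theorem follows. \qed

\appendix
\section{Lower Bounds}

We use the following observation. Suppose that $\sum_j1/p_j>1$, that the $f_j$ are supported in $B(0,CN)$ with $N\ge1$, and that two of their supports are at distance at least $1/2$. Suppose also that $\|f_j\|_{L^{p_j}(R)}\le A_j$ for all unit cubes $R$. Then
\begin{equation}\label{upper}
\PSF^{\vec p}(\vec f)\le\eta^{-1}\int\sup_{R\ni x}\prod_j(f_j)_{p_j,R}\,dx\lesssim N^d\prod_jA_j .
\end{equation}
Indeed, only cubes of side $\gtrsim1$ contribute, so the integrand is at most a constant times $(1+|x|/N)^{-d\sum_j1/p_j}\prod_jA_j$. The constant in \eqref{upper} is uniform when $\sum_j1/p_j\ge4/3$.

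Because two supports are separated, the form $\langle T_\Omega(f_1,\dots,f_m),f_0\rangle$ converges absolutely in all the examples below, and mollification turns them into smooth examples. For $E\subset S^{md-1}$ of measure $|E|\le1/2$, put $\Omega_E=\one_E-|E|$. This function has mean zero, is at least $1/2$ on $E$, and satisfies $\|\Omega_E\|_q\le2|E|^{1/q}$.

\subsection{Necessity of \eqref{range}}
If \eqref{range} fails for $J$, then $|J|\ge2$ and $\sum_j1/p_j>1$. Suppose first that $J$ is a proper subset. Let $f_j=\one_{B(0,\delta)}$ for $j\in J$, and $f_j=\one_{B(3e_1,1)}$ otherwise. On the product of the supports, $|\vec y|\approx1$, and $\vec y$ lies within $O(\delta)$ of a subspace of codimension $d(|J|-1)$. So $\vec y/|\vec y|$ lies in a set $E$ with $|E|\lesssim\delta^{d(|J|-1)}$. For $\Omega=\Omega_E$, a sparse bound and \eqref{upper} would give
\begin{equation}\label{knapp}
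\delta^{d|J|}\lesssim\delta^{d(|J|-1)/q}\prod_{j\in J}\delta^{d/p_j},
\end{equation}
which is false as $\delta\to0$. If $0\notin J$, then $T_\Omega(f_1,\dots,f_m)\gtrsim\delta^{d|J|}$ on $B(3e_1,1)$. An unweighted weak-type bound would then also imply \eqref{knapp}, and this gives the necessity in Corollary \ref{weak}.

If $J$ is the full set and $d\ge2$, let $f_j$ be the indicator of $[3j,3j+1]\times[0,\delta]^{d-1}$. Now $|E|\lesssim\delta^{m(d-1)}$, and we get \eqref{knapp} with $d-1$ in place of $d$.

\subsection{Lattice Examples}
Assume $p_{(2)}\le3/2$. Let $j_0,j_1$ be the indices of the two smallest exponents if $d\ge2$, and let $j_0,j_1,j_2$ be those of the three smallest if $d=1$. Let $p$ be the largest of the chosen exponents. For large $N$ and $\delta=N^{-3}$, put
\[
f_{j_\nu}=\delta^{-d}\sum_{n\in\{0,\dots,N-1\}^d}\one_{3n+\nu e_1+[0,\delta]^d},
\]
and let the other $f_j$ equal $\one_{[0,3N]^d}$. By \eqref{upper}, $\PSF^{\vec p}(\vec f)\lesssim N^{d+9d/p'}$.

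The vector $(x_{j_\nu}-x_{j_0})_{\nu\ge1}$ is the image of $\vec y$ under a linear map onto $\R^D$, where $D=\max(d,2)$. On the product of the supports it lies within $O(\delta)$ of one of $O(N^D)$ nonzero integer points. Hence $\vec y/|\vec y|$ lies in a set $E$ with $|E|\lesssim N^D\delta^{D-1}\le1/N$. Each $f_j$ has integral at least $1$ on each of the $N^d$ cubes $3n+[0,3]^d$. So for $\Omega=\Omega_E$,
\[
\langle T_\Omega(f_1,\dots,f_m),f_0\rangle\gtrsim\sum_{n_0,\dots,n_m}\Big(1+\sum_j|n_j-n_0|\Big)^{-md}\gtrsim N^d\log N .
\]
We conclude that $C_\infty(\vec p)\gtrsim N^{-9d/p'}\log N$ for all $N\ge N_0(m,d)$. If $p>1$, the choice $N=\lceil N_0e^{p'}\rceil$ gives the lower bounds in Theorem \ref{sharp}. If $p=1$, we get $C_\infty(\vec p)=\infty$. This proves the necessity of (i) for $d\ge2$.

\subsection{Two Exponents Equal to $1$ on the Line}
As in \cite{Hon}, we use a set of integers that is almost invariant under multiplication. Given $N$, we first construct a continuous, even, $1$-periodic real function $\omega$ with mean zero such that
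\begin{equation}\label{omega}
|\omega|\le21,\qquad\int_0^1\omega(t)\omega(nt)\,dt\ge\tfrac12\quad(1\le|n|\le2N).
\end{equation}
Let $\Xi$ be the set of products of the primes up to $2N$ with all exponents less than $A$. For large $A$, we have $|n\Xi\,\triangle\,\Xi|\le|\Xi|/100$ whenever $1\le n\le2N$. Put
\[
P_0(t)=\Big(\frac2{|\Xi|}\Big)^{1/2}\sum_{\xi\in\Xi}\cos2\pi\xi t,\qquad P(t)=R^{-1/2}\sum_{r=1}^RP_0(B^rt),
\]
where $B>4N\max\Xi$ is an integer. Orthogonality on $[0,1]$ gives $\|P\|_2=1$ and $\|P(n\,\cdot)-P\|_2\le1/10$. By the choice of $B$,
\[
\|P\|_4^4=R^{-1}\|P_0\|_4^4+3(1-R^{-1}),
\]
which is at most $4$ for large $R$. Truncate $P$ at $\pm20$, subtract the mean, and call the result $\omega$. Then $\|P-\omega\|_2\le1/10$. So $\|\omega\|_2\ge9/10$ and $\|\omega(n\,\cdot)-\omega\|_2\le3/10$, and \eqref{omega} follows.

Now let $d=1$ and $p_i=p_k=1$ with $i\ne k$, and fix a third index $j$. Put $t_\nu=(x_\nu-x_i)/(x_k-x_i)$ and
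\[
K=\omega(t_j)\,|x_k-x_i|^{-m}\prod_{\nu\ne i,k}\one_{[0,1]}(t_\nu).
\]
This kernel is homogeneous of degree $-m$, and $\|\Omega\|_\infty\lesssim1$. Its integral in $\vec y$ over $\{1<|x_k-x_i|<2\}$ is zero, so $\Omega$ has mean zero by polar coordinates. Let
\[
f_i=\delta^{-1}\sum_{n=0}^{N-1}\one_{[2n,2n+\delta]},\qquad f_k=f_i(\cdot-1),\qquad f_j=\omega\one_{[0,2N]},
\]
and let the other functions equal $\one_{[0,2N]}$. By \eqref{upper}, $\PSF^{\vec p}(\vec f)\lesssim N$ uniformly in $0<\delta<1/4$. On the other hand,
\[
\langle T_\Omega(f_1,\dots,f_m),f_0\rangle=\iint\frac{f_i(a)f_k(b)}{|b-a|}\int_0^1\omega(t)\,\omega(a+t(b-a))\,dt\,da\,db .
\]
By \eqref{omega}, the limit of this expression as $\delta\to0$ is at least $cN\log N$. Hence $C_\infty(\vec p)=\infty$. This completes the proofs of Theorems \ref{main} and \ref{sharp}. \qed

\end{document}
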